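\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}

\title[Ricci flow preserves products]{A short energy proof that Ricci flow with curvature at most $\epsilon/t$ preserves products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cook proved that a complete Ricci flow with $|\Rm|\le\epsilon(n)/t$ which starts from a Riemannian product remains a product. We give a short, self-contained proof. It uses one energy inequality, one explicit cutoff function and volume comparison. It needs no maximum principle, no derivative estimates, and no existence or uniqueness theorem for a partial differential equation. With a different cutoff, the same inequality shows that every parallel tensor stays parallel when $|\Rm|\le a/t$, for any constant $a$.
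\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected manifold of dimension $n\ge2$; in lower dimensions the flow is static. As in \cite{Cook}, a Ricci flow on $M\times[0,T]$ is a solution of $\partial_tg=-2\Rc$ that is smooth up to $t=0$. It is complete if every $g(t)$ is complete. We give a new proof of the following theorem.

\begin{theorem}[Cook \cite{Cook}]\label{main}
There is $\epsilon=\epsilon(n)>0$ with the following property. Let $(\hat M,\hat g_0)$ and $(\check M,\check g_0)$ be connected Riemannian manifolds, and let $M=\hat M\times\check M$ have dimension $n$. Let $g(t)$ be a complete Ricci flow on $M\times[0,T]$ with
\[
g(0)=\hat g_0\oplus\check g_0,\qquad |\Rm|\le\epsilon/t .
\]
Then $g(t)=\hat g(t)\oplus\check g(t)$ for all $t\in[0,T]$, where $\hat g(t)$ and $\check g(t)$ are Ricci flows on $\hat M$ and $\check M$.
\end{theorem}

\subsection*{Previous work}
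For flows of bounded curvature, the conclusion follows from existence on the factors and uniqueness on $M$ \cite{H82,Shi,CZ}. In that class the whole holonomy group is preserved \cite{H95,Khol,CK}. In Theorem \ref{main} the initial curvature may be unbounded, and no general existence theorem applies to the factors.

Cook's proof follows Kotschwar \cite{Khol} and the work of Huang--Tam \cite{HT} and Liu--Sz\'ekelyhidi \cite{LS} on K\"ahler metrics. It derives a PDE--ODE system for five tensors and bounds its coefficients using Shi's estimates up to $\nabla^3\Rm$. It then shows that these tensors vanish to infinite order at $t=0$. Finally it proves and applies a maximum principle with a term that is nonlocal in time, using an exhaustion function with controlled Hessian.

Two related results allow $|\Rm|\le a/t$ with $a$ arbitrary. Lee and Tam \cite{LT} proved a local maximum principle and noted that it gives preservation of the K\"ahler condition. Lee \cite{Lee} proved uniqueness of complete flows in this class, using that principle and a construction of local harmonic map heat flows. We use neither result. Remark \ref{swap} explains how Lee's theorem relates to Theorem \ref{main}.

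\subsection*{What is new}
As in \cite{Khol,Cook}, we extend the projection onto $T\hat M$ to a family $P(t)$ by an ordinary differential equation. The new point is that no system is needed: \emph{the single tensor $W=\nabla P$ satisfies a linear equation of its own}. This equation is only weakly parabolic, but it has an energy inequality. The dissipation term is the squared norm of the curvature acting on $P$, which is bounded by hypothesis. We put the cutoff error on that term, so we need no information about the growth of $W$ at infinity.

Sections \ref{energy} and \ref{proof} contain the entire proof of Theorem \ref{main}. Beyond standard local formulas, they use only Bishop's volume comparison theorem. None of the steps of Cook's proof listed above is needed. Nor do we solve an auxiliary heat equation for $P$, another natural strategy mentioned in \cite{CK}.

Section \ref{general} is a supplement. By changing the cutoff we obtain the following stronger statement, which to our knowledge has not appeared for general parallel tensors.

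\begin{theorem}\label{all}
Let $g(t)$ be a complete Ricci flow on $M\times[0,T]$ with $|\Rm|\le a/t$ for some $a>0$. Let $P_0$ be any $g(0)$-parallel tensor field. Extend it to $P(t)$ by keeping its components constant in frames evolving by $\partial_te_i=\Rc(e_i)$. Then $P(t)$ is $g(t)$-parallel for all $t$. In particular, Theorem \ref{main} holds with any constant in place of $\epsilon$.
\end{theorem}

Energy methods were applied to uniqueness for the Ricci flow by Kotschwar \cite{Ken}. The commutation formula \eqref{comm} below is known \cite{Khol,CK}. The passage from $\nabla P=0$ to the splitting is as in \cite{CK,Cook}. We include proofs of both.

\section{The energy inequality}\label{energy}

In this section $g(t)$ is any Ricci flow on $M\times[0,T]$. Norms, covariant derivatives and the measure $d\mu=d\mu_t$ are those of $g(t)$. Indices refer to a $g(t)$-orthonormal basis $e_i$, and repeated indices are summed. Derivatives are taken before components, so $\nabla_iW_j$ means $(\nabla_{e_i}W)(e_j)$. The curvature $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ and its covariant derivatives act on tensors as derivations, and $\Rc(X)=R(X,e_i)e_i$.

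Let $D_t$ be Uhlenbeck's time derivative. It is the derivation of time-dependent tensors that commutes with contractions and is given on functions and vector fields by
\[
D_tf=\partial_tf,\qquad D_tY=\partial_tY-\Rc(Y).
\]
The Ricci flow equation says that $D_tg=0$.

Let $P_0$ be a $g(0)$-parallel tensor field. Define $P$ by the fibrewise linear ordinary differential equation
\[
D_tP=0,\qquad P(0)=P_0 ,
\]
and set
\begin{equation}\label{defs}
W_j=\nabla_jP,\qquad F_{ij}=\nabla_iW_j-\nabla_jW_i=R(e_i,e_j)P .
\end{equation}
These tensors are smooth on $M\times[0,T]$. Since $D_tg=0$, the norm $|P|$ equals the constant $|P_0|$. Hence
\begin{equation}\label{basic}
W(\cdot,0)=0,\qquad |F|\le C|\Rm| ,
\end{equation}
where $C$ depends only on $n$, $|P_0|$ and the type of $P_0$.

\begin{lemma}\label{lem}
The tensor $W$ satisfies
\begin{equation}\label{evol}
D_tW_j=\nabla_iF_{ij}-R(e_i,e_j)W_i+\Rc_{ij}W_i .
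\end{equation}
Let $\eta\ge0$ be locally Lipschitz on $M\times(0,T]$, with spatial support in a fixed compact set. Then $E(t)=\int_M\eta|W|^2\,d\mu$ is locally Lipschitz on $(0,T]$, and for almost every $t$,
\begin{equation}\label{ineq}
E'\le\int_M\Big(\big(\partial_t\eta+c|\Rm|\,\eta\big)|W|^2+2|\nabla\eta||W||F|-\eta|F|^2\Big)\,d\mu .
\end{equation}
Here $c$ depends only on $n$ and the type of $P_0$.
\end{lemma}

\begin{proof}
Let $X$ be a time-independent vector field. We first check that, on all tensors,
\begin{equation}\label{comm}
D_t\nabla_X-\nabla_XD_t=(\nabla_iR)(e_i,X).
\end{equation}
Both sides are derivations that commute with contractions and vanish on functions. So it suffices to apply them to a vector field $Y$. The left side gives $(\partial_t\Gamma)(X,Y)+(\nabla_X\Rc)Y$, where the variation of the Levi-Civita connection is
\[
\langle(\partial_t\Gamma)(X,Y),Z\rangle=-\nabla_X\Rc(Y,Z)-\nabla_Y\Rc(X,Z)+\nabla_Z\Rc(X,Y).
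\]
The inner product of the left side with $Z$ is therefore $\nabla_Z\Rc(X,Y)-\nabla_Y\Rc(X,Z)$. By the contracted second Bianchi identity, this equals $\langle(\nabla_iR)(e_i,X)Y,Z\rangle$, which proves \eqref{comm}.

Since $D_tP=0$ and $D_tX=-\Rc(X)$, we get
\[
(D_tW)(X)=D_t\nabla_XP-W(D_tX)=(\nabla_iR)(e_i,X)P+W(\Rc(X)).
\]
Differentiating $F_{ij}=R(e_i,e_j)P$ gives
\[
\nabla_iF_{ij}=(\nabla_iR)(e_i,e_j)P+R(e_i,e_j)W_i .
\]
Together these give \eqref{evol}.

Now let $V_i=\langle F_{ij},W_j\rangle$, so that $|V|\le|W||F|$. Since $F_{ij}$ is antisymmetric in $i$ and $j$,
\[
2\langle F_{ij},\nabla_iW_j\rangle=\langle F_{ij},\nabla_iW_j-\nabla_jW_i\rangle=|F|^2 .
\]
Thus $2\langle\nabla_iF_{ij},W_j\rangle=2\Div V-|F|^2$. We also have $\partial_t|W|^2=2\langle D_tW,W\rangle$ and $\partial_td\mu=-(\operatorname{tr}\Rc)\,d\mu$. So \eqref{evol} yields
\[
\partial_t\big(|W|^2d\mu\big)\le\big(2\Div V-|F|^2+c|\Rm||W|^2\big)\,d\mu .
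\]
Multiply by $\eta$ and integrate the divergence term by parts to obtain \eqref{ineq}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $P_0$ be the projection of $TM=T\hat M\oplus T\check M$ onto $T\hat M$. It is parallel and self-adjoint for $g(0)$, and $|P_0|^2\le n$. Define $P$, $W$ and $F$ as in Section \ref{energy}. In this section $C$ denotes constants depending only on $n$.

\subsection*{Step 1: $P$ stays parallel}
The hypotheses are invariant under parabolic rescaling, so assume $T=1$. Choose $\epsilon(n)$ so small that $|\Rm|\le\epsilon/t$ implies
\begin{equation}\label{eps}
c|\Rm|\le\frac1{2t},\qquad |\Rc|\le\frac1{64nt}.
\end{equation}
Integrating $\partial_tg=-2\Rc$ from $t$ to $1$ gives $t^{1/(32n)}g(1)\le g(t)\le t^{-1/(32n)}g(1)$. Let $\rho$ be the $g(1)$-distance from a fixed point. Then, for $0<t\le1$ and $r>0$,
\begin{equation}\label{geom}
|\nabla\rho|\le t^{-1/4},\qquad d\mu_t\le t^{-1}d\mu_1,\qquad \Vol_{g(1)}\{\rho<r\}\le Ce^{r/8}.
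\end{equation}
The first two bounds follow from the comparison of metrics. The third is Bishop's volume comparison for the complete metric $g(1)$, which has $\Rc\ge-1/(64n)$.

For an integer $m\ge8$, take the time-independent, compactly supported cutoff
\[
\eta_m=\phi^{2m},\qquad \phi=\Big(1-\frac{\rho}{4m}\Big)_+ ,
\]
and let $E_m(t)=\int_M\eta_m|W|^2\,d\mu$. By \eqref{geom},
\[
2|\nabla\eta_m||W||F|\le t^{-1/4}\phi^{2m-1}|W||F|
\le\frac1{2t}\,\phi^{2m}|W|^2+\frac{\sqrt t}{2}\,\phi^{2m-2}|F|^2 .
\]
So \eqref{ineq} and \eqref{eps} give
\[
E_m'\le\frac{E_m}{t}+\int_{\{\rho<4m\}}\phi^{2m-2}\Big(\frac{\sqrt t}{2}-\phi^2\Big)|F|^2\,d\mu .
\]
The coefficient of $|F|^2$ is positive only where $\phi^2<\sqrt t/2$, so it is everywhere at most $(\sqrt t/2)^m$. By \eqref{basic} and \eqref{geom},
\[
\int_{\{\rho<4m\}}|F|^2\,d\mu\le Ct^{-3}e^{m/2}.
\]
Since $m\ge8$, it follows that
\[
\Big(\frac{E_m}{t}\Big)'\le C\,t^{m/2-4}\Big(\frac{\sqrt e}{2}\Big)^m\le C\Big(\frac{\sqrt e}{2}\Big)^m .
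\]
For each fixed $m$ we have $E_m(t)=O(t^2)$ as $t\to0$, because $W$ is smooth, $W(\cdot,0)=0$, and $\eta_m$ has compact support. Integrating from $0$ therefore gives
\[
E_m(t)\le C\big(\sqrt e/2\big)^m\qquad(0<t\le1).
\]
Let $m\to\infty$. The right side tends to $0$ because $e<4$, while $\eta_m\to e^{-\rho/2}$ pointwise. By Fatou's lemma, $\int_Me^{-\rho/2}|W|^2\,d\mu=0$. Hence $\nabla P\equiv0$.

\subsection*{Step 2: the metric splits}
Since $D_tg=0$, the adjoint $P^*$ solves the same initial value problem as $P$. So $P$ is self-adjoint. Since $P$ is parallel, it commutes with every curvature endomorphism $R(X,Y)$. In an orthonormal basis with $Pe_i=\lambda_ie_i$, we get
\[
\langle P\,\Rc(X),Y\rangle=\sum_i\lambda_i\langle R(X,e_i)e_i,Y\rangle ,
\]
which is symmetric in $X$ and $Y$. Thus $P\,\Rc=(P\,\Rc)^*=\Rc\,P$. The equation $D_tP=0$ reads $\partial_tP=\Rc\,P-P\,\Rc$, so $P(t)=P_0$ for all $t$. The eigenbundles $T\hat M$ and $T\check M$ of $P_0$ are therefore orthogonal and parallel for every $g(t)$.

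Let $X,Y$ be vector fields lifted from $\hat M$, and let $Z$ be lifted from $\check M$. Since $[Z,X]=0$, the field $\nabla_ZX=\nabla_XZ$ lies in both bundles, so it vanishes. Likewise $\nabla_ZY=0$, and hence $Z\langle X,Y\rangle=0$. As $\check M$ is connected, the restriction of $g(t)$ to $T\hat M$ is the lift of a metric $\hat g(t)$ on $\hat M$. The same holds with the factors exchanged, so $g(t)=\hat g(t)\oplus\check g(t)$. The Ricci tensor of a product is the sum of the Ricci tensors of its factors. So $\hat g(t)$ and $\check g(t)$ are Ricci flows. \qed

\medskip
The proof used completeness only for $g(T)$. In particular, it does not require $\hat g_0$ or $\check g_0$ to be complete.

\section{Supplement: removing the smallness assumption}\label{general}

Here we use one further standard fact, the distance distortion estimate of Hamilton and Perelman (\cite[\S17]{H95}, \cite[Lemma 8.3(b)]{Per}). For the following form, see \cite[Corollary 3.3]{ST} or \cite[Lemma 2.1]{LT}.

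\begin{quote}
If a complete Ricci flow on $M\times[0,T]$ has $\Rc\le(n-1)\alpha/t$, then there is $\Lambda=\Lambda(n,\alpha)>0$ such that $d_{g(t)}(x,y)+\Lambda\sqrt t$ is nondecreasing on $[0,T]$ for all $x,y\in M$.
\end{quote}

Our cutoff is a truncation of a weight $e^{-h}$ with $\partial_th\ge|\nabla h|^2$. Such weights are classical for the heat equation; see \cite{Gri}.

\begin{proof}[Proof of Theorem \ref{all}]
The tensor $P(t)$ in the statement is the solution of $D_tP=0$, so Section \ref{energy} applies. Rescale so that $T=5^{-4}$. Choose $\alpha,b>0$ with $|\Rc|\le(n-1)\alpha/t$ and $c|\Rm|\le b/t$. Below, $C$ denotes constants independent of $r$ and $t$.

By \eqref{defs} and \eqref{evol}, $\partial_tW=\mathcal LW$, where $\mathcal L$ is a linear differential operator in the space variables with coefficients smooth on $M\times[0,T]$. Differentiating in $t$ and using $W(\cdot,0)=0$, we find inductively that $\partial_t^kW(\cdot,0)=0$ for all $k$. Hence
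\begin{equation}\label{flat}
|W|=O(t^k)\quad\text{on each compact subset of $M$, for every $k$.}
\end{equation}

Fix $o\in M$ and now put $\rho(x,t)=d_{g(t)}(o,x)+\Lambda\sqrt t$. This function is locally Lipschitz on $M\times(0,T]$, because $\Rc$ is bounded away from $t=0$. It satisfies $\rho\ge d_{g(0)}(o,\cdot)$, and almost everywhere $\partial_t\rho\ge0$ and $|\nabla\rho|\le1$. With $L=1+(n-1)\sqrt\alpha$, volume comparison for $g(t)$ gives
\begin{equation}\label{vol}
\Vol_{g(t)}\{\rho(\cdot,t)<r\}\le Ce^{(L-1)r/\sqrt t}.
\end{equation}

For $r\ge4L$, define
\[
h=L\big(4rt^{-1/2}-(r-\rho)t^{-3/4}\big)_+,\qquad
\sigma=e^{-Lr/\sqrt t},\qquad
\eta=(e^{-h}-\sigma)_+ .
\]
Then $\eta>0$ exactly where $r-\rho>3rt^{1/4}$. In particular, $\eta(\cdot,t)$ is supported in the closed $g(0)$-ball of radius $r$ about $o$, which is compact. Almost everywhere on $\{\eta>0,\ h>0\}$,
\[
\partial_th\ge L\Big(-2rt^{-3/2}+\frac34(r-\rho)t^{-7/4}\Big)\ge\frac{Lr}{4}\,t^{-3/2}\ge L^2t^{-3/2}\ge|\nabla h|^2 .
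\]
On $\{h=0\}$, the derivatives of $h$ vanish almost everywhere. Since $\sigma$ increases with $t$, we get $\partial_t\eta\le-e^{-h}|\nabla h|^2$ almost everywhere on $\{\eta>0\}$. On that set, therefore,
\[
\partial_t\eta\,|W|^2+2|\nabla\eta||W||F|-\eta|F|^2
\le-e^{-h}\big(|\nabla h||W|-|F|\big)^2+\sigma|F|^2\le\sigma|F|^2 .
\]
On $\{\eta=0\}$, the left side vanishes almost everywhere. By \eqref{ineq}, \eqref{basic} and \eqref{vol}, the energy $E=\int_M\eta|W|^2\,d\mu$ satisfies
\[
(t^{-b}E)'\le t^{-b}\sigma\int_{\{\rho<r\}}|F|^2\,d\mu\le Ct^{-b-2}e^{-r/\sqrt t}\le Cr^{-2b-4}
\]
for almost every $t$. The last step uses that $s^{2b+4}e^{-s}$ is bounded for $s\ge0$.

By \eqref{flat}, $t^{-b}E(t)\to0$ as $t\to0$ for each fixed $r$. Integrating gives $E(t)\le Cr^{-2b-4}$. Since $4t^{1/4}\le4/5$, we have $h=0$ wherever $\rho\le r/5$. So $\eta\to1$ pointwise as $r\to\infty$, and Fatou's lemma gives $W\equiv0$.

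The assertion about products follows from Step 2 of Section \ref{proof}, which used no curvature bound.
\end{proof}

\begin{remark}
Suppose $g(0)$ is K\"ahler with complex structure $J_0$. By Theorem \ref{all}, its extension $J(t)$ is a parallel orthogonal complex structure for $g(t)$. It therefore commutes with $\Rc$, so $J(t)=J_0$. This recovers the preservation of the K\"ahler condition under $|\Rm|\le a/t$; compare \cite{HT,LS,LT}.
\end{remark}

\begin{remark}\label{swap}
Although there is no existence theorem on the factors, the product case of Theorem \ref{all} can also be deduced from Lee's theorem \cite[Theorem 1.1]{Lee}. That theorem says that two complete Ricci flows with $|\Rm|\le a/t$ and the same complete initial metric coincide; the compact case is in \cite{H82}.

Consider the flow $G(t)=g(t)\oplus g(t)$ on $M\times M$. The map
\[
\Phi(x,y,x',y')=(x',y,x,y'),
\]
which exchanges the two copies of $\hat M$, is an isometry of $G(0)$. By uniqueness, $\Phi^*G(t)=G(t)$ for all $t$. It follows that $T\hat M\perp T\check M$ for $g(t)$, that $g(t)|_{T\hat M}$ is independent of $y$, and that $g(t)|_{T\check M}$ is independent of $x$.

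This deduction leaves all the analysis to the uniqueness theorem, whose proof is much longer than Sections \ref{energy} and \ref{proof}.
\end{remark}

\end{document}
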